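\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Rlin}{R^*_{\mathrm{lin}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ball}{\mathbb{B}_2^d}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{When Linear Models are Most Favorable:\\ General Constraints and General Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the minimax risk of a generalized linear model with that of the Gaussian linear model on the same design, for every star-shaped parameter set and every norm. For $n\times d$ designs with balanced leverage, the linear model is most favorable up to a factor of order $1+(d\log d)/n$. This order is optimal, and the factor tends to $1$ when $n\gg d\log d$. Lee and Courtade (2020) obtained a comparison up to a universal constant for the Euclidean ball and the Euclidean norm. In that setting we also raise the constant in their lower bound from $0.016$ to $0.393$ for all designs, and show that $0.432$ is impossible. The main step is to simulate the generalized linear model from Gaussian data.
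\end{abstract}

\section{Introduction and Main Results}
\label{sec:intro}

A generalized linear model (GLM) ties independent responses $X_1,\dots,X_n$ to an unknown $\theta\in\R^d$ through the rows $m_1,\dots,m_n$ of a known design matrix $M\in\R^{n\times d}$, $M\neq0$. In canonical form, the law $P_\theta$ of $X=(X_1,\dots,X_n)$ has density
\begin{equation}\label{eq:glm}
f(x;\theta)=\prod_{i=1}^n h(x_i)\exp\left(\frac{x_i\langle m_i,\theta\rangle-\Phi(\langle m_i,\theta\rangle)}{s}\right)
\end{equation}
with respect to a product of $\sigma$-finite measures. Here $s>0$ is a known scale and $\Phi:\R\to\R$ is the cumulant function. We work under the same hypothesis as Lee and Courtade \cite{LC}.

\begin{assumption}\label{as:curv}
There is $L>0$ such that $\Phi''\le L$ on $\R$.
\end{assumption}

Logistic regression is an example: with responses $\pm1$, it has $\Phi=\log\cosh$ and $s=L=1$. The extreme case $\Phi(t)=Lt^2/2$ is, after dividing the responses by $L$, the linear model
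\begin{equation}\label{eq:lin}
Y\sim N\left(M\theta,\tfrac{s}{L}I_n\right).
\end{equation}

\begin{definition}
For a set $\Theta\subseteq\R^d$ and a seminorm $\|\cdot\|$ on $\R^d$, the minimax risk of the model \eqref{eq:glm} is
$$
R^*(\Theta):=\inf_{\hat\theta}\sup_{\theta\in\Theta}\E\|\hat\theta(X)-\theta\|^2 .
$$
The same quantity for the model \eqref{eq:lin} is denoted $\Rlin(\Theta)$.
\end{definition}

For the Euclidean norm and its unit ball $\ball$, the main theorem of \cite{LC} states that
\begin{equation}\label{eq:LC}
R^*(\ball)\ge c\,\min(T,1),\quad T:=\frac sL\tr\big((M^\top M)^{-1}\big),
\end{equation}
with $c=1/(\pi e^3)$, where $T=\infty$ if $M^\top M$ is singular. Since $\Rlin(\ball)\le\min(T,1)$, it follows that $R^*(\ball)\ge c\,\Rlin(\ball)$. In this sense the linear model is most favorable.

That argument needs a formula for the Gaussian risk, which is unavailable for most constraints and norms. We compare the two risks without evaluating either. The comparison is governed by the leverage scores of the design. Let
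$$
\ell_i:=m_i^\top(M^\top M)^{+}m_i,\qquad \ell:=\max_i\ell_i\in(0,1],
$$
where $+$ denotes the pseudoinverse. With $\rho:=\operatorname{rank}M=\sum_i\ell_i$, put
\begin{equation}\label{eq:gamma}
\gamma:=\ell\log(e\rho/\ell).
\end{equation}
Recall that $\Theta$ is star-shaped if it contains the segment from some fixed $\theta_*\in\Theta$ to each of its points. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Theta$ be star-shaped, and suppose that $\Theta$ is bounded or $M$ has full column rank. For every seminorm and every GLM satisfying Assumption \ref{as:curv},
\begin{equation}\label{eq:main}
R^*(\Theta)\ \ge\ \frac{\Rlin(\Theta)}{1+C(\gamma^{1/3}+\gamma)},
\end{equation}
where $C$ is a universal constant.
\end{theorem}

\begin{remark}
Convex sets, sparse vectors and low-rank matrices are all star-shaped. The seminorm may be an $\ell_p$ norm, an operator norm, or the prediction seminorm $\|M\cdot\|_2$. The factor in \eqref{eq:main} depends on none of these choices, nor on the conditioning of $M$. No lower bound on $\Phi''$ is assumed.
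\end{remark}

The linear growth in $\gamma$ cannot be avoided, even for logistic regression, Euclidean loss and subsets of the unit ball.

\begin{theorem}\label{thm:converse}
For all $n\ge d\ge21$ there are a design of full column rank with $d/n\le\ell\le2d/n$ and a star-shaped $\Theta\subseteq\ball$ such that, for logistic regression and the Euclidean norm,
$$
\Rlin(\Theta)\ge\frac18\qquad\text{and}\qquad R^*(\Theta)\le\frac{C}{1+\gamma},
$$
where $C$ is a universal constant.
\end{theorem}

We have $\gamma=\ell\log\rho+\ell\log(e/\ell)$, and the last term is at most $1$ and vanishes as $\ell\to0$. The two theorems therefore locate the sample size at which linear models become most favorable.

\begin{corollary}
For $n\ge d\ge 21$, let $\Gamma(n,d)$ be the least number such that $\Rlin(\Theta)\le\Gamma(n,d)R^*(\Theta)$ for all designs with $\ell\le2d/n$, all GLMs satisfying Assumption \ref{as:curv}, all bounded star-shaped $\Theta$ and all seminorms. Then, up to universal constants,
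$$
\Gamma(n,d)\asymp1+\frac{d\log d}{n}.
$$
Moreover, $\Gamma(n,d)\to1$ whenever $(d\log d)/n\to0$.
\end{corollary}

Theorem \ref{thm:main} comes from a statement that involves neither a loss nor a constraint: Gaussian data with somewhat less noise can be converted into data from the GLM.

\begin{theorem}\label{thm:sim}
Let $0<p\le1/2$, and set
$$
\gamma_p:=\ell\log\frac{\rho}{\ell p},\qquad \kappa:=1+C(\gamma_p^{1/3}+\gamma_p),
$$
with $C$ a sufficiently large universal constant. Under Assumption \ref{as:curv}, there is a Markov kernel, not depending on $\theta$, that maps $N(M\theta,\frac{s}{\kappa L}I_n)$ to within total variation distance $p$ of $P_\theta$ for every $\theta\in\R^d$.
\end{theorem}

Finally, we return to the setting of \eqref{eq:LC}. There Theorem \ref{thm:main} improves the comparison constant to $1-o(1)$ as $\gamma\to0$, but it gives nothing new for large $\gamma$. A short separate argument sharpens \eqref{eq:LC} for every design.

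\begin{theorem}\label{thm:ball}
Under Assumption \ref{as:curv}, for the Euclidean norm and $a:=\min(1,T^{-1/2})$,
$$
R^*(\ball)\ge\frac{e^{-a^2/2}}{\cosh a}\min(T,1)\ge0.393\,\min(T,1).
$$
The constant $0.393$ cannot be replaced by $0.432$.
\end{theorem}

\subsection{Related Work}

The closest work is \cite{LC}, whose proof rests on the Bayesian Cram\'er--Rao inequality of Aras et al.\ \cite{ALPC}. Its sequel \cite{LC2} gives spectral lower bounds for prediction and entropic risks. Abramovich and Grinshtein \cite{AG} treat Kullback--Leibler loss under sparsity.

For general constraints, Neykov \cite{Ney} characterizes the Euclidean minimax rate of the Gaussian sequence model over bounded convex sets by local metric entropy. Li, Yi and Neykov \cite{LYN} do the same for exponential families whose vector of natural parameters lies in a star-shaped subset of a cube. Their loss corresponds to $\|M\cdot\|_2^2$, their constants depend on the cube and the family, and their lower bound uses Fano's inequality with a quadratic bound on pairwise divergences. Such an argument cannot recover the Gaussian risk for general norms. Indeed, in Theorem \ref{thm:converse} every pairwise Kullback--Leibler divergence is at most its Gaussian counterpart, and yet the logistic risk is much smaller when $\gamma$ is large.

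Theorem \ref{thm:sim} bounds a deficiency in the sense of Le Cam \cite{LeCam}. Two-sided Gaussian approximations are known under smoothness constraints, for nonparametric GLMs by Grama and Nussbaum \cite{GN} and for density estimation in \cite{Nus,RSH}. We take from this literature the use of a pilot estimate. Our statement is one-sided, but it holds on all of $\R^d$ and for every design. Zou and Reeves \cite{ZR} give Gaussian comparisons for posterior inference, based on local second-order expansions of the likelihood.

Lou, Bresler and Pananjady \cite{LBP} convert a scalar Gaussian observation into a sample from a non-Gaussian location model, or from a Gaussian model with a nonlinear mean. They achieve error $p$ at a cost in signal-to-noise ratio that is polylogarithmic in $1/p$. A conversion of that kind, applied to each response separately, costs a power of $\log n$. We treat the responses jointly, which allows the cost to be $1+o(1)$. Unlike them, we make no claim of computational efficiency.

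Several ideas in the proofs are borrowed. Lemmas \ref{lem:linear} and \ref{lem:recip} are Gaussian analogues of the fast Bernoulli factory of Nacu and Peres \cite{NP} and follow their plan: represent a piecewise linear function by dyadic telescoping, then pass to power series. Theorem \ref{thm:converse} uses two priors that are hard to distinguish, as in functional estimation \cite{LNS}, with the oscillating perturbations familiar from deconvolution \cite{Fan}. Theorem \ref{thm:ball} keeps the diagonalization of \cite{LC} and replaces its uniform priors by Assouad's hypercube (see \cite{Tsy}).

\subsection{Organization}
Section \ref{sec:prelim} collects conventions and tools. Theorem \ref{thm:sim} is proved in Section \ref{sec:sim}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:main}. Sections \ref{sec:converse} and \ref{sec:ball} prove Theorems \ref{thm:converse} and \ref{thm:ball}. Section \ref{sec:remarks} discusses extensions and open questions.

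\section{Derivation of the Comparison Bounds}

The letters $C,c$ denote positive universal constants that may change between occurrences, and $Z,Z'$ denote standard normal variables or vectors, independent of everything else. Logarithms are natural. Estimators may be randomized, which does not affect minimax risks because the loss is convex.

\subsection{Preliminaries}\label{sec:prelim}

Replacing $X$ by $X/\sqrt{sL}$ and $M$ by $\sqrt{L/s}\,M$ leaves the leverage scores, the risks and $T$ unchanged. We therefore assume from now on that $s=L=1$.

We call $N(M\theta,\kappa^{-1}I_n)$ the Gaussian observation of \emph{precision} $\kappa$. Without knowledge of $\theta$, it can be split into independent observations of any precisions whose sum is at most $\kappa$. This is because the precision-weighted average of independent Gaussian observations is sufficient for them.

We use the matrix Laplace transform bound in the following form.

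\begin{lemma}[{\cite[Theorem 3.6]{Tropp}}]\label{lem:tropp}
For independent random symmetric matrices $A_i$, and $u>0$, $t\in\R$,
$$
\PP\Big(\lambda_{\max}\Big(\sum_iA_i\Big)\ge t\Big)\le e^{-ut}\tr\exp\Big(\sum_i\log\E e^{uA_i}\Big).
$$
\end{lemma}

For $(w,\tau)\in\R\times[0,\infty)$ and a signed measure $\nu$ on this half-plane, write
$$
e_z(w,\tau):=e^{zw-\tau z^2/2},\qquad \hat\nu(z):=\int e_z\,d\nu .
$$
For real $z$, the function $e_z(\cdot,\tau)$ is the density of $N(\tau z,\tau)$ with respect to $N(0,\tau)$. The transform $\nu\mapsto\hat\nu$ takes convolutions to products wherever the integrals converge absolutely.

\subsection{Proof of Theorem \ref{thm:sim}}\label{sec:sim}

The plan is to append auxiliary observations to $X$ so that the joint likelihood becomes exactly that of a Gaussian shift. We then show that the sufficient statistic of the enlarged model is nearly Gaussian, and sample $X$ conditionally on it.

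The auxiliary observations must cancel the normalizing factors in \eqref{eq:glm}. For this we need to write the reciprocal of a moment generating function as a \emph{positive} mixture of the functions $e_z$. We begin with a linear function.

\begin{lemma}\label{lem:linear}
Let $c_0=1/100$. There are a probability measure $\alpha$ on $\R\times[0,\infty)$ and a constant $B\ge1$ such that, for real $|z|\le1/2$,
$$
\hat\alpha(z)=1+\frac z5,\qquad \int e^{c_0\tau}e_z\,d\alpha\le B .
$$
\end{lemma}

\begin{proof}
Let $q(x):=|x|-4e^{-x^2/2}$ and
\begin{align*}
g(x)&:=\tfrac12q(2x)-\E\, q\big(x+\tfrac{\sqrt3}{2}Z\big)\\
&=\tfrac{8}{\sqrt7}e^{-2x^2/7}-2e^{-2x^2}-2\,\E\big(\tfrac{\sqrt3}{2}Z-|x|\big)_+ .
\end{align*}
Since $2\E(Z-|x|)_+\le e^{-x^2/2}$ and $3<8/\sqrt7<4$, we have $0\le g(x)\le4e^{-x^2/4}$. The functions $H_k(y):=2^{-k}\E\,q(2^ky+Z)$ converge to $|y|$, and
$$
H_{k+1}(y)-H_k(y)=2^{-k}\,\E\,g(2^ky+Z/2).
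$$
Put $g_0:=4+q$, and $g_k(x):=2^{1-k}g(2^{k-1}x)$ for $k\ge1$. These functions are nonnegative, and telescoping gives
\begin{equation}\label{eq:telescope}
4+|y|=\sum_{k\ge0}\E\,g_k(y+2^{-k}Z).
\end{equation}

Let $\alpha$ be supported on the lines $\tau=4^k$, $k\ge0$, and on the $k$-th line let it have density $\frac15g_k(1+w/\tau)$ with respect to $N(0,\tau)$. That line contributes $\frac15\E\,g_k(1+z+2^{-k}Z)$ to $\hat\alpha(z)$. By \eqref{eq:telescope}, $\hat\alpha(z)=(4+|1+z|)/5$. In particular, $\alpha$ has mass $\hat\alpha(0)=1$.

For $|z|\le1/2$, the contribution of the line $k=0$ is at most $11/10$, and that of the line $k\ge1$ is at most
$$
\E\,e^{-(2^k(1+z)+Z)^2/16}\le e^{-4^k(1+z)^2/18}\le e^{-4^k/72}.
$$
These bounds remain summable after multiplication by $e^{c_04^k}$.
\end{proof}

Fix $C_0:=16(10B)^3$, and define $r_0$ by $C_0r_0^3=1/2$. Note that $10Br_0<1/2$.

\begin{lemma}\label{lem:recip}
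Let $\xi$ have mean zero and variance $v$, and suppose that $\psi(z):=\log\E e^{z\xi}\le z^2/2$ for real $|z|\le1/2$. Let $0<r\le r_0$ and $\beta:=c_0r^2$. There is a probability measure $\nu$ on $\R\times[v,\infty)$ such that $\hat\nu(z)=e^{-\psi(z)}$ for real $|z|\le r/2$. For such $z$, the probability measure $d\nu_z:=e^{\psi(z)}e_z\,d\nu$ satisfies
\begin{equation}\label{eq:moment}
\int e^{\beta(\tau-v)}d\nu_z\le1+C_0r^3,\qquad\int e^{\beta\tau}d\nu_z\le2 .
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis forces $v\le1$. For complex $|z|<1/2$,
\begin{align*}
|\E e^{z\xi}-1|&\le\E\big(e^{|z\xi|}-1-|z\xi|\big)\\
&\le2\E\cosh(|z|\xi)-2\le2(e^{1/8}-1)<0.27 .
\end{align*}
Hence $F(z):=e^{vz^2/2}/\E e^{z\xi}$ is holomorphic and bounded by $2$ on this disc. Its linear and quadratic Taylor coefficients vanish, so $F(z)=1+\sum_{k\ge3}F_kz^k$, where the $F_k$ are real and $|F_k|\le2^{k+1}$. The numbers $b_k:=(5r)^kF_k$ satisfy
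\begin{equation}\label{eq:bk}
\sum_{k\ge3}|b_k|B^k\le4(10Br)^3=\tfrac14C_0r^3<1 .
\end{equation}

Let $\alpha_\pm$ be the images of $\alpha$ under $(w,\tau)\mapsto(\pm w/r,\tau/r^2)$. Put $\alpha_0:=(\alpha_++\alpha_-)/2$ and $\alpha_1:=(\alpha_+-\alpha_-)/2$. Then $|\alpha_1|\le\alpha_0$, and for real $|z|\le r/2$ Lemma \ref{lem:linear} gives
$$
\hat\alpha_0(z)=1,\quad\hat\alpha_1(z)=\frac{z}{5r},\quad\int e^{\beta\tau}e_z\,d\alpha_0\le B .
$$
It follows that
$$
\nu':=\Big(1-\sum_{k\ge3}|b_k|\Big)\delta_{(0,0)}+\sum_{k\ge3}\big(|b_k|\alpha_0^{*k}+b_k\alpha_1^{*k}\big)
$$
is a positive measure whose transform equals $F$ on $[-r/2,r/2]$. Its mass is $F(0)=1$. By \eqref{eq:bk},
$$
\int(e^{\beta\tau}-1)e_z\,d\nu'\le2\sum_{k\ge3}|b_k|B^k\le\tfrac12C_0r^3 .
$$

Let $\nu$ be the translate of $\nu'$ by $(0,v)$, so that $\hat\nu(z)=e^{-vz^2/2}F(z)=e^{-\psi(z)}$. Then $\nu_z$ is the translate of $e_z\,d\nu'/F(z)$. Since $1/F(z)\le e^{z^2/2}\le2$, the first bound in \eqref{eq:moment} follows. The second holds because $\frac32e^{\beta v}\le2$.
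\end{proof}

The next lemma shows that an identity valid only at low frequencies is enough, once Gaussian noise is added.

\begin{lemma}\label{lem:smooth}
Let $(U,\tau)$ be a random element of $\R\times[0,\infty)$. Suppose that $\E e^{\beta\tau}\le2$, and that $\E e^{\ii tU+\tau t^2/2}=1$ for all real $t$ with $t^2\le\beta$. Then for $\lambda\ge1/\beta$ and every Borel set $D$,
\begin{multline*}
\PP\big(\tau\le\lambda/2,\ U+\sqrt{\lambda-\tau}\,Z\in D\big)\\
\le\PP(\sqrt\lambda Z\in D)+Ce^{-\beta\lambda/8}.
\end{multline*}
\end{lemma}

\begin{proof}
By scaling we may take $\beta=1$. The left side defines a measure $\mu(D)$ with Fourier transform $\E[e^{\ii tU-(\lambda-\tau)t^2/2};\tau\le\lambda/2]$. For $|t|\le1$, this differs from $e^{-\lambda t^2/2}$ by at most
$$
\E[e^{\tau/2};\tau>\lambda/2]\le2e^{-\lambda/4}.
$$
For $|t|>1$, both transforms have modulus at most $e^{-\lambda t^2/4}$. By Fourier inversion, the densities of $\mu$ and $N(0,\lambda)$ differ by at most $2e^{-\lambda/4}$ everywhere. Treating $[-\lambda,\lambda]$ and its complement separately, we find that the positive part of $N(0,\lambda)-\mu$ has mass at most $4\lambda e^{-\lambda/4}+2e^{-\lambda/2}$. The negative part has no more mass than this, since $\mu(\R)\le1$.
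\end{proof}

We now construct the kernel. Both models depend on $\theta$ only through $M\theta$. After a linear reparametrization, we may thus assume that $d=\rho$ and
$$
\sum_i m_im_i^\top=I_d,\qquad\ell_i=\|m_i\|_2^2 .
$$
Responses with $m_i=0$ have a known law, so we also assume that every $\ell_i$ is positive. For a universal constant $A\ge16$ to be chosen at the end, set
\begin{gather*}
r:=\min(r_0,\gamma_p^{1/3}),\qquad\beta:=c_0r^2,\qquad a:=A\gamma_p/\beta,\\
\kappa_0:=1+C_0r^3/\beta+2a,\qquad\varepsilon:=p^{A/8}.
\end{gather*}
Then $\kappa_0+a\le\kappa$ if the constant in Theorem \ref{thm:sim} is large enough in terms of $A$. Since $xe^{-x}$ decreases on $[1,\infty)$ and $\beta a/(8\ell)\ge1$,
\begin{equation}\label{eq:union}
\sum_ie^{-\frac{\beta a}{8\ell_i}}\le\sum_i\frac{\ell_i}{\ell}e^{-\frac{\beta a}{8\ell}}=\frac d\ell\Big(\frac{\ell p}{d}\Big)^{A/8}\le\varepsilon .
\end{equation}

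\smallskip
\noindent{\bf Step 1: A pilot estimate.}
Split the Gaussian observation and multiply by $M^\top$ to obtain independent vectors $\theta_0\sim N(\theta,I/a)$ and $\theta_1\sim N(\theta,I/\kappa_0)$. Write
$$
\Delta:=\theta-\theta_0,\qquad z_i:=\langle m_i,\Delta\rangle ,
$$
and call $\Delta$ \emph{admissible} if $|z_i|<r/2$ for all $i$. We have $z_i\sim N(0,\ell_i/a)$ and $\beta\le r^2$. By \eqref{eq:union}, $\Delta$ is therefore admissible with probability at least $1-2\varepsilon$. From now on we condition on $\theta_0$. We still have at our disposal
$$
S^*:=\kappa_0(\theta_1-\theta_0)\sim N(\kappa_0\Delta,\kappa_0I).
$$

\smallskip
\noindent{\bf Step 2: The enlarged model.}
Let $\xi_i:=X_i-\Phi'(\langle m_i,\theta_0\rangle)$. Under $P_{\theta_0}$ this variable is centered, with variance $v_i\le1$ and log-moment generating function $\psi_i(z)\le z^2/2$, by Assumption \ref{as:curv}. Let $\nu_i$ and $\nu_{i,z}$ be the measures that Lemma \ref{lem:recip} attaches to it.

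For admissible $\Delta$, define a law $Q_\Delta$ as follows. Draw $X\sim P_{\theta_0+\Delta}$ and $(W_i,\tau_i)\sim\nu_{i,z_i}$, all independently. For $0\le j\le n$, put
$$
\Lambda_j:=\kappa_0I-\sum_{i\le j}\tau_im_im_i^\top,\qquad E_j:=\{\Lambda_j\succeq aI\}.
$$
The events $E_j$ decrease with $j$, and $E_0$ is certain. On $E_n$, draw $G\sim N(\Lambda_n\Delta,\Lambda_n)$ and set
$$
S:=G+\sum_i(\xi_i+W_i)m_i .
$$
The factors $e^{\pm\psi_i(z_i)}$ cancel in the likelihood ratio, so on $E_n$,
\begin{align*}
\frac{dQ_\Delta}{dQ_0}&=e^{\langle\Delta,G\rangle-\Delta^\top\Lambda_n\Delta/2}\prod_ie_{z_i}(\xi_i+W_i,\tau_i)\\
&=e^{\langle\Delta,S\rangle-\kappa_0\|\Delta\|_2^2/2}.
\end{align*}
Hence the conditional law $\mathsf K(\cdot\,|\,S)$ of $X$ given $S$ and $E_n$ does not depend on $\Delta$. Bayes' formula under $Q_0$ gives a version that is jointly measurable in $(\theta_0,S)$, since the $\nu_i$ were built explicitly. Our kernel outputs a sample from $\mathsf K(\cdot\,|\,S^*)$. It remains to compare $S$ with $S^*$.

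\smallskip
\noindent{\bf Step 3: The event $E_n$ is likely.}
Let $A_i:=(\tau_i-v_i)m_im_i^\top\succeq0$. Since $\sum_iv_im_im_i^\top\preceq I$, the event $E_n$ can fail only if $\lambda_{\max}(\sum_iA_i)>C_0r^3/\beta+a$. By convexity of the exponential,
\begin{align*}
e^{\beta A_i/\ell}&=I+\big(e^{\beta(\tau_i-v_i)\ell_i/\ell}-1\big)m_im_i^\top/\ell_i\\
&\preceq I+\big(e^{\beta(\tau_i-v_i)}-1\big)m_im_i^\top/\ell .
\end{align*}
Thus \eqref{eq:moment} gives $\log\E e^{\beta A_i/\ell}\preceq C_0r^3m_im_i^\top/\ell$ under $Q_\Delta$. Lemma \ref{lem:tropp} with $u=\beta/\ell$ now yields
\begin{equation}\label{eq:En}
Q_\Delta(E_n^c)\le d\,e^{-\beta a/\ell}\le\varepsilon .
\end{equation}

\smallskip
\noindent{\bf Step 4: The statistic $S$ is nearly Gaussian.}
Let $U_i:=\xi_i+W_i-\tau_iz_i$. On the rectangle $|\operatorname{Re}z|<r/2$, $(\operatorname{Im}z)^2<2\beta$, the second bound in \eqref{eq:moment} gives $\E_{Q_0}|e_z(\xi_i+W_i,\tau_i)|\le2$. The function $z\mapsto\E_{Q_0}e_z(\xi_i+W_i,\tau_i)$ is therefore holomorphic there. It equals $e^{\psi_i(z)}\hat\nu_i(z)=1$ for real $z$, so it equals $1$ on the whole rectangle. Evaluating at $z=z_i+\ii t$, we get
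$$
\E_{Q_\Delta}e^{\ii tU_i+\tau_it^2/2}=1\qquad(t^2\le\beta).
$$
So Lemma \ref{lem:smooth} applies under $Q_\Delta$ to each of the independent pairs $(U_i,\tau_i)$.

We remove these pairs one at a time, as in Lindeberg's method. For Borel $D\subseteq\R^d$, define
$$
\mu_j(D):=Q_\Delta\Big(E_j,\ \sum_{i\le j}U_im_i+\Lambda_j^{1/2}Z\in D\Big).
$$
Then $\mu_0$ is the law of $S^*-\kappa_0\Delta$. Also $\mu_n$ is the law of $S-\kappa_0\Delta$ restricted to $E_n$, because
$$
S-\kappa_0\Delta=\sum_iU_im_i+(G-\Lambda_n\Delta).
$$
Fix $j\ge1$ and let $\lambda:=a/\ell_j\ge1/\beta$. On $E_{j-1}$, the matrix $\Lambda':=\Lambda_{j-1}-\lambda m_jm_j^\top$ is positive semidefinite. If also $\tau_j\le\lambda/2$, the random vector defining $\mu_j$ has the same conditional law as
$$
\sum_{i<j}U_im_i+(\Lambda')^{1/2}Z+\big(U_j+\sqrt{\lambda-\tau_j}\,Z'\big)m_j .
$$
Replacing the last bracket by $\sqrt\lambda Z'$ gives the conditional law of the vector defining $\mu_{j-1}$. Now use $E_j\subseteq E_{j-1}$ and $Q_\Delta(\tau_j>\lambda/2)\le2e^{-\beta\lambda/2}$, and apply Lemma \ref{lem:smooth} conditionally on $Z$ and the first $j-1$ pairs. This gives
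$$
\mu_j(D)\le\mu_{j-1}(D)+Ce^{-\beta a/(8\ell_j)} .
$$
By \eqref{eq:union}, $\mu_n(D)\le\mu_0(D)+C\varepsilon$ for all $D$.

Under $Q_\Delta$, the vector $X$ has law $P_\theta$ and is independent of $E_n$. For every measurable set $H$ of responses, it follows that
\begin{align*}
Q_\Delta(E_n)P_\theta(H)&=\int\mathsf K(H\,|\,\kappa_0\Delta+y)\,\mu_n(dy)\\
&\le\E\,\mathsf K(H\,|\,S^*)+C\varepsilon .
\end{align*}
Combining this with \eqref{eq:En} and Step 1, the law of the output is within $C\varepsilon$ of $P_\theta$, where $C$ does not depend on $A$. Since $p\le1/2$, a large universal $A$ makes $C\varepsilon\le p$. Theorem \ref{thm:sim} follows. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Two points need attention: we have precision $1$ rather than $\kappa$, and a rare failure of the simulation could cause a large loss.

Let $R:=\Rlin(\Theta)$. This is finite, as a constant estimator or least squares shows, and we may assume $R>0$. For $\theta\in\Theta$ and $0<t\le1$, the point $\theta_t:=\theta_*+t(\theta-\theta_*)$ lies in $\Theta$. The map $Y\mapsto M\theta_*+t(Y-M\theta_*)$ turns a Gaussian observation of $\theta$ into one of $\theta_t$, with the precision multiplied by $t^{-2}$. An estimate of $\theta_t$ gives an estimate of $\theta$, with the squared error multiplied by $t^{-2}$.

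Let $w:=\ell/40$ and $p:=w^4$, and take $\kappa$ from Theorem \ref{thm:sim}. Split $Y$ into independent observations of precisions $1-2w$, $w$ and $w$. Rescaling the last two with $t^2=w$, we obtain independent estimators $\hat\theta_1,\hat\theta_2$ whose risks on $\Theta$ are at most $V:=2R/w$.

Next take any estimator for the GLM, with maximal risk $R'$ on $\Theta$. Rescale the first observation with $t^2=(1-2w)/\kappa$, apply the kernel of Theorem \ref{thm:sim}, apply this estimator, and undo the rescaling. Call the result $\hat\theta_0$. For each $\theta\in\Theta$ we can couple $\hat\theta_0$ with a variable $\tilde\theta$, the pair being independent of $(\hat\theta_1,\hat\theta_2)$, so that
$$
\PP(\hat\theta_0\ne\tilde\theta)\le p,\qquad\E\|\tilde\theta-\theta\|^2\le R'':=\frac{\kappa R'}{1-2w}.
$$

We claim that $R\le R''+18wR$. In proving this we may assume $R''\le V$. Consider the estimator that returns $\hat\theta_0$ if $\|\hat\theta_0-\hat\theta_1\|^2\le V/w^2$, and returns $\hat\theta_2$ otherwise. Its risk has three parts.
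\begin{itemize}
\item Returning $\hat\theta_0$ when $\hat\theta_0=\tilde\theta$ contributes at most $R''$.
\item Returning $\hat\theta_0$ when $\hat\theta_0\ne\tilde\theta$ contributes at most $p(2V/w^2+2V)\le4w^2V$, by the triangle inequality and the independence of $\hat\theta_1$.
\item By Markov's inequality, $\hat\theta_2$ is returned with probability at most $p+(2R''+2V)w^2/V\le5w^2$. By independence, this contributes at most $5w^2V$.
\end{itemize}
The total is at most $R''+9w^2V=R''+18wR$, as claimed. Taking the infimum over the GLM estimator gives
$$
R\le\frac{\kappa R^*(\Theta)}{1-20w}\le(1+\ell)\,\kappa\,R^*(\Theta).
$$
Finally, $\gamma_p=\ell\log(40^4\rho/\ell^5)\le15\gamma$ and $\ell\le\min(1,\gamma)$, which gives \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

We hide a sign in a fast oscillation of the empirical distribution of the linear predictors. Gaussian noise damps frequency $\omega$ at a rate exponential in $\omega^2$, whereas the logistic link damps it at a rate exponential in $\omega$.

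Let $k:=\lfloor n/d\rfloor$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. The design has $k$ rows equal to $4d\,\mathbf e_j$ for each $j<d$, and $k$ rows equal to $\mathbf e_d/(10\sqrt k)$. Any remaining rows are zero. Then $\ell=1/k\in[d/n,2d/n]$. Put
$$
N:=\lfloor(d-1)/2\rfloor\ge10,\qquad\omega:=\sqrt{8(\log N)/\ell},
$$
and $J(t):=\E[\tanh(tZ)\sin(\omega Z)]$. For $\sigma=\pm1$ and $x\in\R^N$, define
$$
\zeta(t):=\frac1N\sum_{j=1}^N\tanh(tx_j)-\sigma J(t).
$$
Let $\mathcal S_\sigma$ be the set of $x$ for which $\|x\|_2^2\le20N$ and $\sup_{0\le t\le1}|\zeta(t)|\le20/\sqrt N$. With $\mathbf 1$ the all-ones vector of length $d-1-N\ge N$, let
$$
\Theta:=\Big\{t\Big(\frac{x}{4d},\frac{\mathbf 1}{4d},\frac\sigma2\Big):0\le t\le1,\ \sigma=\pm1,\ x\in\mathcal S_\sigma\Big\}.
$$
This set is star-shaped about $0$. The first $d-1$ coordinates of any of its points have squared norm at most $11d/(4d)^2\le1/d$, so $\Theta\subseteq\ball$.

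\smallskip
\noindent{\bf The linear model.}
Let $x_1,\dots,x_N$ be independent, each with density $1+\sigma\sin(\omega x)$ with respect to $N(0,1)$. Then $\E x_j^2=1$ and $\E\tanh(tx_j)=\sigma J(t)$. We have $\zeta(0)=0$, and $\zeta'(t)$ is centered with variance at most $1/N$. Hence
$$
\E\sup_{0\le t\le1}|\zeta(t)|\le\int_0^1\E|\zeta'(t)|\,dt\le N^{-1/2}.
$$
Two applications of Markov's inequality give $\PP(x\in\mathcal S_\sigma)\ge0.9$.

Take $t=1$. The averages of the $d$ groups of responses are sufficient, and we bound the total variation distance between their laws under $\sigma=1$ and $\sigma=-1$. For $j\le N$ the average is $x_j+\sqrt\ell Z'$. Its density with respect to $N(0,1+\ell)$ is
$$
y\mapsto1+\sigma\,\E[\sin(\omega Z)\mid Z+\sqrt\ell Z'=y].
$$
The conditional law of $Z$ is Gaussian with variance at least $\ell/2$, so the expectation has modulus at most $e^{-\omega^2\ell/4}=N^{-2}$. These $N$ groups therefore contribute at most $1/N\le0.1$ to the distance. The last group is equivalent to $N(\sigma/20,1)$ and contributes at most $0.1$. The other groups contribute nothing.

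Conditioning $x$ on $\mathcal S_\sigma$ adds at most $0.2$. We obtain two priors on $\Theta$, with $\theta_d=1/2$ and $\theta_d=-1/2$ respectively, whose data distributions have overlap at least $1/2$. Since $\frac12[(u-\frac12)^2+(u+\frac12)^2]\ge\frac14$ for every $u$, we conclude that $\Rlin(\Theta)\ge1/8$.

\smallskip
\noindent{\bf The logistic model.}
The classical formula $\tanh y=\int_0^\infty\frac{\sin(uy)}{\sinh(\pi u/2)}\,du$ gives
$$
J(t)=\int_0^\infty\frac{e^{-(ut-\omega)^2/2}-e^{-(ut+\omega)^2/2}}{2\sinh(\pi u/2)}\,du .
$$
The integrand is nonnegative. Keeping only $u\in[\omega/t,\omega/t+1]$, we get $J(t)\ge c\,e^{-\pi\omega/(2t)}$ for $0<t\le1$. In particular, $J(t)\ge cN^{-1/4}$ whenever $t_0\le t\le1$, where $t_0:=2\pi\omega/\log N$.

Take one response from each of the first $N$ groups. Let $\bar X$ be their average, and let $\hat\sigma\in\{\pm1\}$ be its sign. At every point of $\Theta$ we have $\E(\bar X-\sigma J(t))^2\le401/N$. Chebyshev's inequality gives $\PP(\hat\sigma\ne\sigma)\le CN^{-1/2}$ for $t\ge t_0$. Thus, for all $t\in[0,1]$,
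$$
t^2\,\PP(\hat\sigma\ne\sigma)\le t_0^2+CN^{-1/2}.
$$
The responses in the next $N$ groups have mean $\tanh t$. Clipping their average to $[0,\tanh1]$ and inverting $\tanh$ gives $\hat t$ with $\E(\hat t-t)^2\le C/N$. The estimator $(0,\dots,0,\hat t\hat\sigma/2)$ then has risk at most
$$
\frac1d+C\big(t_0^2+N^{-1/2}\big)\le\frac{C}{\ell\log d}.
$$
Since also $R^*(\Theta)\le1$ and $\gamma\le1+\ell\log d$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{thm:ball}}\label{sec:ball}

Rotate coordinates so that $M^\top M=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. If some $\lambda_j=0$, the parameters $\pm\mathbf e_j$ are indistinguishable and $R^*(\ball)\ge1$. Otherwise let $\theta_j=a\sigma_j/\sqrt{\lambda_j}$, with independent uniform signs $\sigma_j$. Then $\|\theta\|_2^2=a^2T=\min(T,1)$.

Fix $j$ and reveal all the other signs, which can only lower the Bayes risk for $\sigma_j$. Let $\E_0$ refer to the parameter with $\theta_j$ replaced by $0$, and put
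$$
\xi:=\lambda_j^{-1/2}\sum_iM_{ij}(X_i-\E_0X_i).
$$
By Assumption \ref{as:curv}, $\psi(z):=\log\E_0e^{z\xi}\le z^2/2$ and $\E_0\xi^2\le1$. The two values of $\sigma_j$ have likelihood ratios $p_\pm=e^{\pm a\xi-\psi(\pm a)}$. The Bayes risk for $\sigma_j$ under squared loss is therefore
$$
\E_0\frac{2}{p_+^{-1}+p_-^{-1}}\ge e^{-a^2/2}\,\E_0\sech(a\xi)\ge e^{-a^2/2}\sech a .
$$
The last step is Jensen's inequality for the function
$$
\sech\sqrt u=\prod_{k\ge1}\Big(1+\frac{4u}{(2k-1)^2\pi^2}\Big)^{-1},
$$
which is decreasing and log-convex on $[0,\infty)$. Multiplying by $a^2/\lambda_j$ and summing over $j$ proves the first inequality. The second holds because $e^{-1/2}\sech1>0.393$.

For the last assertion, consider logistic regression with $n=d=1$ and $M=1$, so that $T=1$. Let $b:=1/(2\tanh1)$. Since $\theta\tanh\theta\ge\theta^2\tanh1$ on $[-1,1]$, the estimator $bX$ has risk $b^2-2b\theta\tanh\theta+\theta^2\le b^2<0.432$. \qed

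\subsection{Remarks}\label{sec:remarks}

Theorem \ref{thm:sim} applies to any decision problem with loss in $[0,1]$. Every procedure for the GLM is matched within $p$, at all $\theta$ simultaneously, by a procedure for the linear model with noise variance $s/(\kappa L)$. Gaussian lower bounds for testing, for support recovery and for Bayes risks with bounded loss thus carry over to GLMs, with no condition on the parameter set.

The assumptions can be relaxed in two ways. First, the proofs never use that the responses come from the same family. If response $i$ has scale $s_i$ and cumulant function $\Phi_i$ with $\Phi_i''\le L_i$, then Theorems \ref{thm:main}, \ref{thm:sim} and \ref{thm:ball} hold with $s=L=1$ and rows $\sqrt{L_i/s_i}\,m_i$. Second, Lemma \ref{lem:recip} involves $\psi$ only on $[-1/2,1/2]$, and the kernel may act arbitrarily when the pilot estimate violates its hypothesis. Theorem \ref{thm:main} therefore needs $\Phi''\le L$ only within distance $\sqrt{s/L}$ of the predictors $\langle m_i,\theta\rangle$, $\theta\in\Theta$. This covers Poisson regression with predictors bounded above.

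We leave two questions open. We do not know the optimal rate at which the factor in \eqref{eq:main} tends to $1$. Also, the proof of Theorem \ref{thm:converse} does not provide a convex example, and we do not know whether a universal constant suffices in \eqref{eq:main} for all convex sets and all designs.

\end{document}
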